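\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\mR}{\mathbf{R}}
\newcommand{\mG}{\mathbf{G}}
\newcommand{\mK}{\mathbf{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Spikes and beams for the nonlinear Helmholtz equation]{Spikes and beams for the nonlinear Helmholtz equation in the high frequency limit}
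\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the dual ground states of
$$-\Delta u-k^2u=Q(x)|u|^{p-2}u\quad\text{in }\R^N,\quad N\ge2,$$
as $k\to\infty$, for all exponents $2<p\le\frac{2N}{N-2}$. Concentration at a maximum point of $Q$ was known for $\frac{2(N+1)}{N-1}<p<\frac{2N}{N-2}$. We prove it at the lower endpoint, and at the upper endpoint if $N\ge4$. Below $\frac{2(N+1)}{N-1}$ it fails: under the sharp power decay of $Q$, ground states concentrate along a straight line, and their envelope solves a nonlinear Schr\"odinger equation. In the open range we also construct multi-peak solutions at local maxima of an otherwise arbitrary bounded coefficient.
\end{abstract}

\maketitle

\section{Introduction and main results}

For the Schr\"odinger equation $-\eps^2\Delta u+V(x)u=|u|^{p-2}u$ with $\inf V>0$, the theory of concentrating solutions goes back to Floer and Weinstein \cite{FW}. Ground states form a spike at a global minimum of $V$ as $\eps\to0$ \cite{R,W}, and del Pino and Felmer \cite{dPF} placed spikes at prescribed local minima. We study these questions for real solutions of the nonlinear Helmholtz equation
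\begin{equation}\label{nlh}
-\Delta u-k^2u=Q(x)|u|^{p-2}u\quad\text{in }\R^N,\qquad N\ge2,
\end{equation}
with $k$ large. Put
$$2_*=\frac{2(N+1)}{N-1},\qquad 2^*=\frac{2N}{N-2},\qquad \sigma=\frac{N+1}p-\frac{N-1}2,\qquad \nu=\frac p{p-2},$$
where $2^*=\infty$ if $N=2$. The sign of $\sigma$ is that of $2_*-p$.

We work in the dual framework of Ev\'equoz and Weth \cite{EW15}. Let $\mR$ be the real part of the outgoing resolvent of $-\Delta-1$, and let $Q_k=Q(\cdot/k)$. If $\tilde u\ne0$ solves $\tilde u=\mR(Q_k|\tilde u|^{p-2}\tilde u)$, then $u=k^{2/(p-2)}\tilde u(k\,\cdot)$ solves \eqref{nlh} and is called a \emph{dual bound state}. For $Q\ge0$ and $\la f,g\ra=\re\int\bar fg$, set
$$\mK_kv=Q_k^{1/p}\mR(Q_k^{1/p}v),\qquad S_k=\sup_{\|v\|_{p'}=1}\la v,\mK_kv\ra .$$
We write $S$ for this supremum when $Q\equiv1$. If $S_k$ is finite and attained, a maximizer $v$, normalized by $\|v\|_{p'}^{p'}=S_k^{-\nu}$, gives a solution $\tilde u=\mR(Q_k^{1/p}v)$. The corresponding $u$ is a \emph{dual ground state}. This agrees with the mountain pass definition in \cite{E} (see Section 2.1).

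Ev\'equoz \cite{E} proved that if $2_*<p<2^*$ and
\begin{equation}\label{global}
Q_\infty:=\limsup_{|x|\to\infty}Q(x)<Q_0:=\sup_{\R^N}Q,
\end{equation}
then dual ground states exist for large $k$ and form a spike at a maximum point of $Q$. Analogues have since been found for fractional and fourth order operators and for systems \cite{SZ,CYZZ,QYZ}. For fixed $k$, Ev\'equoz and Ye\c{s}il \cite{EY} treated $p=2^*$ with a flatness condition on $Q$, and recorded the case $p=2_*$ as open. That case includes the cubic equation in $\R^3$. Below $2_*$, solutions are known for localized or symmetric coefficients (see, e.g., \cite{EW14,WY}), but we know of no description of their high frequency limit.

For $p\le2_*$ a second limit problem appears. Let $d=N-1$, write points of $\R^N$ as $(y,t)\in\R^d\times\R$, and define
$$(\mG F)(t)=\frac i4\int_\R\sgn(t-s)\,e^{i(t-s)\Delta_y/2}F(s)\,ds,\qquad \gamma=\frac1{2\pi}\int_0^{2\pi}|\cos\theta|^p\,d\theta .$$
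The operator $\mG$ is a right inverse of $-2i\partial_t-\Delta_y$. For a function $q=q(t)\ge0$ let
$$\Lambda(q)=2\gamma^{2/p}\sup\bigl\{\la q^{1/p}V,\mG(q^{1/p}V)\ra:\ V\in L^{p'}(\R^N,\mathbb C),\ \|V\|_{p'}=1\bigr\}.$$
Consider nonzero solutions with $q^{1/p}U\in L^p$ of
\begin{equation}\label{beam}
U=\mG(2\gamma q|U|^{p-2}U),\quad\text{so that}\quad -2i\partial_tU-\Delta_yU=2\gamma q(t)|U|^{p-2}U .
\end{equation}
Testing the supremum with $V=q^{1/p'}|U|^{p-2}U$ shows that they satisfy
\begin{equation}\label{beamlevel}
\gamma\int q|U|^p\ge\Lambda(q)^{-\nu}.
\end{equation}
We call $U$ a \emph{beam ground state for $q$} if equality holds. Finally, for a solution $u$ of \eqref{nlh}, $x\in\R^N$, $O\in O(N)$ and $\ell>0$, we put
$$u[x,O,\ell](y,t)=(\ell/k)^{\frac1{p-2}}\,u\bigl(x+O(\sqrt{\ell/k}\,y,\ \ell t)\bigr),\qquad \mathfrak m(u)=\frac{Q|u|^p\,dx}{\int Q|u|^p}.$$

Our first result closes the range of \cite{E} at both ends.

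\begin{theorem}\label{thm1}
Let $N\ge2$ and $2_*\le p<2^*$, or let $N\ge4$ and $p=2^*$. Let $Q\ge0$ be bounded and continuous and satisfy \eqref{global}.
\begin{itemize}
\item[(i)] Problem \eqref{nlh} has a dual ground state for all large $k$.
\item[(ii)] Let $u_n$ be dual ground states with $k_n\to\infty$. Along a subsequence there are points $x_n\to x_0$ with $Q(x_0)=Q_0$ such that $\mathfrak m(u_n)\weakto\delta_{x_0}$ and one of the following holds.
\begin{itemize}
\item[(a)] $k_n^{-2/(p-2)}u_n(x_n+\cdot/k_n)$ converges in $L^p(\R^N)$ to a dual ground state of $-\Delta u-u=Q_0|u|^{p-2}u$.
\item[(b)] $p=2_*$, $S=\Lambda(1)$, and there are $O_n\in O(N)$, lengths $\ell_n\to0$ with $k_n\ell_n\to\infty$, and a beam ground state $U$ for $q\equiv Q_0$ such that
$$u_n[x_n,O_n,\ell_n]-\re(e^{ik_n\ell_nt}U)\to0\quad\text{in }L^p(\R^N).$$
\end{itemize}
\end{itemize}
\end{theorem}

The upper limit cannot be improved. There is no dual ground state for $N=3$, $p=2^*$ \cite{EY}, and concentrating test functions give $S_k=\infty$ for $p>2^*$. At $p=2_*$ we show that $S\ge\Lambda(1)$, but we have not been able to decide whether this inequality is strict, and so whether (b) really occurs. Existence and concentration at a point hold in either case. The analogous strict inequality for the Stein--Tomas constant is proved in \cite{FLS} for $N=2,3$, and for $N\ge4$ only conditionally.

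Our second result shows that the lower limit is sharp as well, and describes what replaces the spike.

\begin{theorem}\label{thm2}
Let $N\ge2$, $2<p<2_*$ and $\alpha=\frac{p\sigma}2=\frac{N+1}2-\frac{(N-1)p}4$. Let $Q\ge0$, $Q\not\equiv0$, be bounded and continuous.
\begin{itemize}
\item[(i)] If $|x|^\alpha Q(x)\to0$ as $|x|\to\infty$, then \eqref{nlh} has a dual ground state for all large $k$, and
$$\lim_{k\to\infty}k^{-\sigma}S_k=\Lambda_Q:=\max_{x\in\R^N,\ |\omega|=1}\Lambda\bigl(t\mapsto Q(x+t\omega)\bigr)\in(0,\infty).$$
\item[(ii)] In that case let $u_n$ be dual ground states with $k_n\to\infty$. Along a subsequence there are $x_n\to x_0$ and $O_n\to O$ in $O(N)$ such that $q(t)=Q(x_0+O(0,t))$ satisfies $\Lambda(q)=\Lambda_Q$, and
$$(Q^{1/p}u_n)[x_n,O_n,1]-q^{1/p}\re(e^{ik_nt}U)\to0\quad\text{in }L^p(\R^N)$$
for a beam ground state $U$ for $q$. In particular, $\mathfrak m(u_n)$ converges weakly to the probability measure on the line $t\mapsto x_0+O(0,t)$ with density proportional to $q(t)\|U(\cdot,t)\|_p^p$.
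\item[(iii)] If $|x|^\alpha Q(x)\to\infty$ as $|x|\to\infty$, then $S_k=\infty$ for every $k$, and there is no dual ground state.
\end{itemize}
\end{theorem}

Thus ground states below $2_*$ are beams of length of order $1$, width $k^{-1/2}$ and height $k^{1/(p-2)}$. Their axis need not contain a maximum point of $Q$ (Remark~\ref{ridge}).

The proofs are given in Section 3. The nonvanishing theorem of \cite{EW15}, which locates mass in a ball of fixed size, is not available for $p\le2_*$. We replace it by a nonvanishing property on tubes (Lemma~\ref{nonvan}) and a compactness property of the resolvent inside a tube (Lemma~\ref{parax}). The first rests on the refined Stein--Tomas inequality of Frank, Lieb and Sabin \cite{FLS}. Real beams, and the factor $\gamma$, correspond to the antipodal concentration found by Christ and Shao \cite{CS} and analyzed in \cite{FLS}. The change from points to lines at $2_*$ is familiar from Sogge's eigenfunction bounds \cite{So}, and Knapp examples were applied to biharmonic ground states in \cite{LW}.

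Our last result removes the global hypotheses on $Q$ in the range of \cite{E}. It is a Helmholtz counterpart of \cite{dPF}. Solutions for sign-changing $Q$ and fixed $k$ were obtained in \cite{MSY}.

\begin{theorem}\label{thm3}
Let $N\ge2$, $2_*<p<2^*$, and let $Q\in L^\infty(\R^N)$ be of arbitrary sign. Let $\Omega_1,\dots,\Omega_m$ be bounded open sets with disjoint closures. Suppose that $Q$ is continuous on each $\overline{\Omega}_i$ and
$$Q_i:=\max_{\overline\Omega_i}Q>\max\{0,\max_{\partial\Omega_i}Q\}.$$
Then for all large $k$ there is a dual bound state $u_k$ of \eqref{nlh} with the following property. Every sequence $k_n\to\infty$ has a subsequence along which
$$\Bigl\|k_n^{-\frac2{p-2}}u_{k_n}(\cdot/k_n)-\sum_{i=1}^mu^i(\cdot-k_nx_n^i)\Bigr\|_p\to0,$$
where $x_n^i\to x^i\in\Omega_i$, $Q(x^i)=Q_i$, and $u^i$ is a dual ground state of $-\Delta u-u=Q_i|u|^{p-2}u$.
\end{theorem}

Section 2 contains the resolvent estimates and the two lemmas just mentioned. Section 3 proves Theorems \ref{thm1} and \ref{thm2}, and Section 4 proves Theorem~\ref{thm3}.

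\section{The variational framework}

\subsection{Notation and preliminaries}
We write $\|\cdot\|_{a\to b}$ for the operator norm from $L^a$ to $L^b$, $B_r$ for the ball of radius $r$ about $0$, and $\Sp$ for the unit sphere. The operator $\mR$ acts on real functions. We pass to subsequences without relabeling.

The dual functional $J(v)=\frac1{p'}\|v\|_{p'}^{p'}-\frac12\la v,\mK_kv\ra$ is bounded below by $\frac1{p'}\|v\|_{p'}^{p'}-\frac{S_k}2\|v\|_{p'}^2$, and this bound is approached on rays through a maximizing sequence. So its mountain pass level is $(\frac12-\frac1p)S_k^{-\nu}$, and its critical points at that level are the normalized maximizers. For these,
\begin{equation}\label{gs}
|v|^{p'-2}v=Q_k^{1/p}\tilde u,\qquad \int Q_k|\tilde u|^p=\|v\|_{p'}^{p'}=S_k^{-\nu}.
\end{equation}

\begin{lemma}\label{EL}
Let $\mK\colon L^{p'}\to L^p$ be bounded and symmetric, with $s=\sup_{\|v\|_{p'}=1}\la v,\mK v\ra>0$. If $\|v_n\|_{p'}=1$ and $\la v_n,\mK v_n\ra\to s$, then $\mK v_n-s|v_n|^{p'-2}v_n\to0$ in $L^p$.
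\end{lemma}
\begin{proof}
For $\|h\|_{p'}\le1$ and $0<\tau\le1$ we have $\|v_n+\tau h\|_{p'}^2\le1+2\tau\la|v_n|^{p'-2}v_n,h\ra+C\tau^{p'}$. Inserting $v_n+\tau h$ in the definition of $s$ gives $2\tau\|\mK v_n-s|v_n|^{p'-2}v_n\|_p\le o(1)+C\tau^{p'}$. Let $n\to\infty$ and then $\tau\to0$.
\end{proof}

The kernel of $\mR$ is $\Psi(x)=-\frac14(2\pi|x|)^{\frac{2-N}2}Y_{\frac{N-2}2}(|x|)$. At the origin it is asymptotic to the fundamental solution $\Gamma$ of $-\Delta$. For $|x|\ge1$,
\begin{equation}\label{asym}
\Psi(x)=\re\bigl(|x|^{-d/2}a(|x|)e^{i|x|}\bigr),\qquad a(\infty)=\tfrac i2(2\pi i)^{-d/2},
\end{equation}
where $a$ is a symbol of order $0$. Fix a smooth radial cutoff $0\le\chi\le1$, equal to $1$ on $B_1$ and supported in $B_2$. Let $\mR_{\le r}$ have kernel $\Psi\chi(\cdot/r)$, and put $\mR_r=\mR_{\le2r}-\mR_{\le r}$.

For $2<p<2^*$ the kernel of $\mR_{\le r}$ lies in $L^{p/2}$. By Young's inequality and approximation by continuous kernels, $\mR_{\le r}$ is bounded from $L^{p'}$ to $L^p$, and compact on functions supported in a fixed ball. Let $S_*=0$ if $p<2^*$, and let $S_*$ be the norm of $f\mapsto\Gamma*f$ from $L^{p'}$ to $L^p$ if $p=2^*$. Then
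\begin{equation}\label{near}
\limsup_{r\to0}\|\mR_{\le r}\|_{p'\to p}\le S_*.
\end{equation}
For $2_*\le p\le2^*$, $p<\infty$, the operator $\mR\colon L^{p'}\to L^p$ is bounded (\cite{KRS}; this also follows from Lemma~\ref{est}). Elliptic estimates then bound $\mR f$ in $W^{2,p'}_\loc$, so that
\begin{equation}\label{loccomp}
f_n\weakto f\text{ in }L^{p'}\quad\Longrightarrow\quad\mR f_n\to\mR f\text{ in }L^s_\loc\text{ for all }s<p.
\end{equation}

For $r\ge1$, the operator $\mR_r$ is a Fourier multiplier $\mu_r(|\xi|)$ with
\begin{equation}\label{mult}
|\mu_r^{(j)}(s)|\le Cr^{1+j}(1+r|s-1|)^{-4},\qquad j=0,1,2.
\end{equation}
This standard bound follows from \eqref{asym}. For $|s-1|\ge\frac12$ one integrates by parts in $x$. For $|s-1|\le\frac12$ one inserts the asymptotics of the Fourier transform of the sphere and integrates by parts in $|x|$. We also use
\begin{equation}\label{restr}
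\|\hat f\|_{L^2(s\Sp)}^2\le C(1+s)\|f\|_{2_*'}^2,\qquad \|\hat f\|^2_{L^2(s\Sp)}\le C\rho\|f\|_2^2 .
\end{equation}
The first estimate is the rescaled Stein--Tomas inequality \cite{St}. The second holds for $f$ supported in a ball of radius $\rho$. To see it, cover $s\Sp$ by $2N$ graphs of bounded slope over coordinate planes and use
\begin{equation}\label{trace}
\sup_{\xi_j}|\hat f(\xi)|^2\le C\rho\int|\hat f(\xi)|^2\,d\xi_j .
\end{equation}

\begin{lemma}\label{est}
Let $r,\lambda\ge1$ and $2<p<\infty$.
\begin{itemize}
\item[(i)] $\|\mR_r\|_{a\to b}\le Cr^{1-\frac{N+1}2(\frac1a-\frac1b)}$ if $(\frac1a,\frac1b)$ is in the convex hull of the points $(\frac12,\frac12)$, $(\frac1{2_*'},\frac12)$, $(\frac12,\frac1{2_*})$, $(1,0)$. In particular $\|\mR_r\|_{p'\to p}\le Cr^\sigma$.
\item[(ii)] $\|1_{B_\rho}\mR_r\|_{p'\to p}\le Cr^\sigma(\rho/r)^{1/p}$.
\item[(iii)] If $p=2_*$, there is $s<1$ with $\sum_{j\ge0}|\la f,\mR_{2^j}f\ra|^s\le C$ whenever $\|f\|_{p'}\le1$.
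\item[(iv)] If $p\le2_*$ and $\varrho_\lambda(x)=(1+|x|/\lambda)^{-\sigma/2}$, then $\|\varrho_\lambda\mR\varrho_\lambda\|_{p'\to p}\le C\lambda^\sigma$.
\end{itemize}
\end{lemma}
\begin{proof}
By \eqref{asym} and \eqref{mult}, $\|\mR_r\|_{1\to\infty}\le Cr^{-d/2}$ and $\|\mR_r\|_{2\to2}\le Cr$. Plancherel's theorem in polar coordinates and \eqref{restr} give $\|\mR_r\|_{2_*'\to2}\le Cr^{1/2}$ and $\|\mR_r1_{B_\rho}\|_{2\to2}\le C(r\rho)^{1/2}$. Duality and interpolation yield (i) and (ii).

For (iii) we sum as in Keel and Tao \cite{KT}. Let $\kappa=\frac{N+1}2$. For $l\in\mathbb Z$ let $f_l$ be the part of $f$ where $2^{-(l+1)\kappa/p'}<|f|\le2^{-l\kappa/p'}$, and put $c_l=\|f_l\|_{p'}\le1$. If $\frac1a=\frac1{p'}\pm\eps$, then $\|f_l\|_a\le C2^{\pm\kappa\eps l}c_l^{1-\eps p'}$. The point $(\frac1{p'},\frac1p)$ is interior to the convex hull in (i). For small $\eps$ we may therefore choose the signs for $f_l$ and $f_{l'}$ independently, and get
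$$|\la f_l,\mR_{2^j}f_{l'}\ra|\le C2^{-\kappa\eps(|j-l|+|j-l'|)}(c_lc_{l'})^{1-\eps p'}.$$
As $p'<2$, we can choose $\eps$ and $s<1$ with $2s(1-\eps p')\ge p'$. By Young's inequality for sequences, the sum in (iii) is at most $C\sum c_l^{p'}\le C$.

In (iv) we may assume $\sigma>0$. Let $A_0=B_\lambda$ and $A_j=B_{2^j\lambda}\setminus B_{2^{j-1}\lambda}$. For $i\le j$,
$$\|1_{A_i}\mR1_{A_j}\|_{p'\to p}\le C(2^j\lambda)^\sigma2^{-(j-i)/p}.$$
If $j\le i+2$, this follows by summing (i) over dyadic $r\le C2^j\lambda$. Otherwise only $r\approx2^j\lambda$ contribute, and (ii) applies. With the weights included, the bound becomes $C\lambda^\sigma2^{-|i-j|(\frac1p-\frac\sigma2)}$. Since
\begin{equation}\label{gap}
\tfrac1p-\tfrac\sigma2=\tfrac d2\bigl(\tfrac12-\tfrac1p\bigr)>0,
\end{equation}
this matrix is bounded from $\ell^{p'}$ to $\ell^p$. In particular, the series defining $\mR(\varrho_\lambda v)$ converges in $L^p_\loc$ for every $v\in L^{p'}$.
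\end{proof}

\subsection{Nonvanishing on tubes}
A \emph{frame of length} $\lambda\ge1$ is a map $\Xi(y,t)=z+O(\sqrt\lambda\,y,\lambda t)$ with $z\in\R^N$ and $O\in O(N)$. Let $K_L=\{|y|\le L,\ |t|\le L\}$. We call $T=\Xi(K_1)$ a \emph{tube} of length $\lambda$, so that $|T|=c\lambda^{(N+1)/2}$. A bounded dilate of a tube is covered by boundedly many tubes of any given comparable length.

We use the following consequence of the refined Stein--Tomas inequality \cite[Sect.~5.1]{FLS}. Let $Eg$ denote the inverse Fourier transform of a density $g$ on $\Sp$. \emph{Let $(g_n)$ be bounded in $L^2(\Sp)$, with $Eg_n\not\to0$ in $L^{2_*}(\R^N)$. Then, along a subsequence and after composing each $g_n$ with an orthogonal map and multiplying it by some $e^{iz_n\cdot\omega}$, we have $\inf_n|\int_\Sp g_n\bar h_n|>0$. Here $h_n$ vanishes on the lower hemisphere and}
$$h_n\Bigl(\frac{(\eta,1)}{\sqrt{1+|\eta|^2}}\Bigr)=(1+|\eta|^2)^{N/4}\delta_n^{-d/2}\phi(\eta/\delta_n),$$
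\emph{for a fixed $\phi\in C_c^\infty(\R^d)$ and a bounded sequence $\delta_n>0$.}

\begin{lemma}\label{nonvan}
Let $\|f_n\|_{p'}\le1$ and assume one of the following.
\begin{itemize}
\item[(a)] $2_*\le p\le2^*$, $p<\infty$, and $\liminf\la f_n,\mR f_n\ra>S_*$.
\item[(b)] $2<p<2_*$, $f_n$ is supported in $B_{R_n}$, $R_n\to\infty$, and $\liminf R_n^{-\sigma}\la f_n,\mR f_n\ra>0$.
\end{itemize}
Then along a subsequence there are tubes $T_n$ of length $\lambda_n$ with $\int_{T_n}|f_n|\ge c|T_n|^{1/p}$. We can take $\lambda_n=1$ if $p>2_*$, and $\lambda_n\approx R_n$ in case (b).
\end{lemma}
\begin{proof}
\emph{Step 1.} Suppose that $(f_n)$ is bounded in $L^{2_*'}$ and that $\|\hat f_n\|_{L^2(s_n\Sp)}\ge c$ for some $s_n\in[\frac12,\frac32]$. We claim that $\int_{T_n}|f_n|\ge c|T_n|^{1/2_*}$ for suitable tubes, along a subsequence.

After a dilation, $s_n=1$. The functions $g_n=\hat f_n|_\Sp$ are bounded in $L^2(\Sp)$, and $\|g_n\|_2^2=\la f_n,Eg_n\ra$, so $Eg_n\not\to0$ in $L^{2_*}$. By the result just quoted, after a rigid motion, $|\int f_n\overline{Eh_n}|\ge c$. Put $\lambda_n=\delta_n^{-2}$. Up to a unimodular factor, $\lambda_n^{d/4}Eh_n(\sqrt{\lambda_n}y,\lambda_nt)$ is the Fourier transform of a smooth density on a compact piece of an ellipsoid. These pieces tend to a paraboloid as $\delta_n\to0$ and have uniformly nonvanishing curvature. Stationary phase gives
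$$|Eh_n(\sqrt{\lambda_n}y,\lambda_nt)|\le C\lambda_n^{-d/4}(1+|y|+|t|)^{-d/2}.$$
The last factor lies in $L^{2_*}(\R^N)$, and $\frac d4=\frac{N+1}{2\cdot2_*}$. By H\"older's inequality, the region $(y,t)\notin K_L$ contributes at most $c/2$ to $\int f_n\overline{Eh_n}$ for a large fixed $L$. Covering the remaining region by tubes proves the claim.

\emph{Step 2: case (a).} If $\sup_z\int_{z+B_1}|f_n|\not\to0$, we are done with $\lambda_n=1$. Assume the contrary. For a bounded kernel $\psi$ of compact support, decomposition into unit cubes gives
$$|\la f_n,\psi*f_n\ra|\le C_\psi\Bigl(\sup_z\int_{z+B_1}|f_n|\Bigr)^{2-p'}\|f_n\|_{p'}^{p'}\to0.$$
By \eqref{near} there is then $\delta>0$ with $\liminf_n\sum_{j\ge j_0}|\la f_n,\mR_{2^j}f_n\ra|\ge\delta$ for every $j_0$. If $p>2_*$, this contradicts Lemma~\ref{est}(i). If $p=2_*$, Lemma~\ref{est}(iii) gives $r_n\to\infty$ with $|\la f_n,\mR_{r_n}f_n\ra|\ge c$. Now
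\begin{equation}\label{planch}
\la f,\mR_rf\ra=\int_0^\infty\mu_r(s)\|\hat f\|_{L^2(s\Sp)}^2\,ds,
\end{equation}
where $\int|\mu_r|\le C$ and $\int_{|s-1|>1/2}(1+s)|\mu_r|\le Cr^{-3}$. Together with \eqref{restr}, this shows that Step 1 applies.

\emph{Step 3: case (b).} We drop the index $n$. Only dyadic $r\le2R$ contribute to $\la f,\mR f\ra$, and $\sigma>0$. Lemma~\ref{est}(i) thus gives $r\ge cR$ with $|\la f,\mR_rf\ra|\ge cR^\sigma$. Interpolation in \eqref{restr} yields $\|\hat f\|^2_{L^2(s\Sp)}\le C(1+s)R^\sigma$. Hence, by \eqref{planch}, $\|\hat f\|_{L^2(s\Sp)}\ge cR^{\sigma/2}$ for some $s\in[\frac12,\frac32]$.

Let $V=R^{(N+1)/2}$ and $h=V^{-1/p'}$, and note that $R^{\sigma/2}=V^{1/p-1/2_*}$. Split $f=f^\flat+f^\circ+f^\sharp$ according to $|f|<h/A$, $h/A\le|f|\le Ah$ and $|f|>Ah$. From $\|f\|_{p'}\le1$ we get
$$R^{1/2}\|f^\flat\|_2\le A^{\frac{p'}2-1}R^{\sigma/2},\qquad\|f^\sharp\|_{2_*'}\le A^{1-p'/2_*'}R^{\sigma/2},\qquad\|f^\circ\|_{2_*'}\le C_AR^{\sigma/2}.$$
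Both displayed powers of $A$ are negative. By \eqref{restr}, for a large fixed $A$, Step 1 applies to $R^{-\sigma/2}f^\circ$. Since $|f^\circ|\le Ah$ and $\|f^\circ\|_1\le C_AV^{1/p}$, the resulting tube satisfies
$$cV^{1/p}(|T|/V)^{1/2_*}\le\int_T|f^\circ|\le C_AV^{1/p}\min\{|T|/V,1\}.$$
This forces $|T|\approx V$ and proves the lemma.
\end{proof}

\subsection{The paraxial limit}
In this subsection $2<p\le2_*$. Let $\mR^\lambda$ be convolution with $\lambda^{d/2}\Psi(\sqrt\lambda\,y,\lambda t)$. For a frame $\Xi$ of length $\lambda$ we have $(\mR f)\circ\Xi=\lambda\mR^\lambda(f\circ\Xi)$. Passing from $\mR$, or a piece of it, to its rescaled version multiplies the $L^a\to L^b$ norm by $\lambda^{-1+\frac{N+1}2(\frac1a-\frac1b)}$. This factor is $\lambda^{-\sigma}$ for $(a,b)=(p',p)$, and the quotient $\la f,\mR f\ra/\|f\|_{p'}^2$ scales in the same way. If $\tilde u=\mR f$, then
\begin{equation}\label{scale}
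w=\lambda^{\frac1{p-2}}\tilde u\circ\Xi,\quad g=\lambda^{\frac{p-1}{p-2}}f\circ\Xi\qquad\text{satisfy}\qquad w=\mR^\lambda g,
\end{equation}
and $\int(Q_k\circ\Xi)|w|^p=\lambda^{\sigma\nu}\int Q_k|\tilde u|^p$.

The kernel of $\mG$ is $G(y,t)=\frac i4\sgn(t)(2\pi it)^{-d/2}e^{i|y|^2/2t}$. The dispersive estimate gives
\begin{equation}\label{disp}
\|\mG F(t)\|_p\le C\int|t-s|^{-(\frac2p-\sigma)}\|F(s)\|_{p'}\,ds,\qquad 0<\tfrac2p-\sigma<1 .
\end{equation}
By the Stein--Weiss inequality \cite{SW} and \eqref{gap}, the operator $(1+|t|)^{-\sigma/2}\mG(1+|t|)^{-\sigma/2}$ is bounded from $L^{p'}$ to $L^p$. So $\Lambda(q)<\infty$ if $q^{1/p}\le C(1+|t|)^{-\sigma/2}$. Also, $\Lambda(q)>0$ if $q\ge c>0$ on an interval $I$. Indeed, if $|I|<\pi$ and $\phi\ne0$ is a Schwartz function, then $F=1_I(t)e^{it}e^{it\Delta/2}\phi$ satisfies $\la F,\mG F\ra=\frac14\|\phi\|_2^2\int_I\int_I\sin|t-s|>0$.

Fix $\lambda_n\to\infty$ and put $\rho_n(y,t)=\varrho_{\lambda_n}(\sqrt{\lambda_n}y,\lambda_nt)$. Note that $\rho_n\le(1+|t|)^{-\sigma/2}$.

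\begin{lemma}\label{parax}
Let $g_n$ be real, with $g_n/\rho_n$ bounded in $L^{p'}$ and $2e^{-i\lambda_nt}g_n\weakto F$ in $L^{p'}$. Then $(1+|t|)^{\sigma/2}F\in L^{p'}$ and
$$\mR^{\lambda_n}g_n-\re(e^{i\lambda_nt}\mG F)\to0\quad\text{in }L^s_\loc\text{ for all }s<p.$$
\end{lemma}
\begin{proof}
The bound on $F$ follows by weak lower semicontinuity. By Lemma~\ref{est}(iv), $\mR^{\lambda_n}g_n$ is bounded in $L^p_\loc$. So it suffices to prove convergence in $L^2(K)$ for $K=K_{L_0}$, $L_0\ge1$. Write $\lambda=\lambda_n$, let $A\ge4L_0$ be a power of $2$, and split
$$\mR=\mR_{\le\lambda/A}+\mathbf M+\sum_{j\ge0}\mR_{2^jA\lambda},\qquad\mathbf M=\mR_{\le A\lambda}-\mR_{\le\lambda/A}.$$

\emph{Short and long distances.} Lemma~\ref{est}(i), with Young's inequality for the part near the origin, gives $\|\mR_{\le r}\|_{p'\to2}\le Cr^{(1+\sigma)/2}$ for $r\ge1$. After rescaling, the first term thus contributes $O(A^{-1/2})$ in $L^2$. In the original variables $K$ lies in $B_{2L_0\lambda}$. There the term with $r=2^jA\lambda$ only involves points $|x|\ge r/2$, where $\varrho_\lambda\le C(r/\lambda)^{-\sigma/2}$. By Lemma~\ref{est}(ii), the series contributes $O(A^{\frac\sigma2-\frac1p})$ in $L^p(K)$. By \eqref{gap}, both errors tend to $0$ as $A\to\infty$, uniformly for $\lambda\ge A$.

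\emph{The middle part, transversally far from $K$.} The kernel of the rescaled operator $\mathbf M^\lambda$ is bounded by $C_A$ and supported in $|t|\le2A$. We claim that, uniformly in $\lambda\ge A$,
\begin{equation}\label{tail}
\|1_K\mathbf M^\lambda1_{\R^N\setminus K_L}\|_{p'\to p}\to0\quad\text{as }L\to\infty.
\end{equation}
By interpolation and symmetry, it suffices to show that $\|1_{\{|y|>L\}}\mathbf M^\lambda1_K\|_{2\to2}\to0$. The multiplier $\mu(\eta,\tau)$ of $\mathbf M^\lambda$ is a finite sum of terms $\lambda^{-1}\mu_r(|(\eta/\sqrt\lambda,\tau/\lambda)|)$ with $\lambda/A\le r\le A\lambda$. From \eqref{mult} and $\mu_r'(0)=0$ we have
$$|\mu_r(s)|\le Cr(1+r|s^2-1|)^{-1},\qquad|\mu_r'(s)|\le Cr^2s.$$
Therefore
$$|\mu|\le C_A\bigl(1+\bigl||\eta|^2+\tau^2/\lambda-\lambda\bigr|\bigr)^{-1},\qquad|\nabla_\eta\mu|\le C_A|\eta|.$$
Let $h$ be supported in $K$ with $\|h\|_2=1$, and split $\mu$ smoothly at $|\eta|\approx H\ge1$. On the high frequency part some $|\eta_j|$ is at least $H/\sqrt d$, and $\int_{|\eta_j|\ge H/\sqrt d}|\mu|^2d\eta_j\le C_A/H$. By \eqref{trace}, this part of $\mathbf M^\lambda h$ has $L^2$ norm $O(H^{-1/2})$. The low frequency part, multiplied by $|y|$, has $L^2$ norm $O(H)$ by the gradient bound. Taking $H=L^{2/3}$ gives the bound $O(L^{-1/3})$, which proves \eqref{tail}.

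\emph{The main term.} Let $G_A=G\cdot(\chi(0,t/A)-\chi(0,At))$. Locally uniformly on $\{t\ne0\}$ we have $|(\sqrt\lambda y,\lambda t)|=\lambda|t|+\frac{|y|^2}{2|t|}+o(1)$. By \eqref{asym}, the kernel of $\mathbf M^\lambda$ therefore equals $2\re(e^{i\lambda t}G_A)+o(1)$, locally uniformly on $\R^N$. Since $g_n$ is real, weak convergence and dominated convergence give
$$\mathbf M^\lambda(1_{K_L}g_n)-\re\bigl(e^{i\lambda t}G_A*(1_{K_L}F)\bigr)\to0\quad\text{in }L^2(K).$$
Finally, by \eqref{disp} and dominated convergence, $G_A*(1_{K_L}F)\to\mG F$ in $L^p(K)$ as $L\to\infty$ and then $A\to\infty$.
\end{proof}

Let $U\in L^p_\loc$ and $W_n=\re(e^{i\lambda_nt}U)=|U|\cos(\lambda_nt+\arg U)$. Approximating periodic functions by trigonometric polynomials and applying the Riemann--Lebesgue lemma, we find
\begin{equation}\label{avg}
|W_n|^p\weakto\gamma|U|^p,\qquad 2e^{-i\lambda_nt}|W_n|^{p-2}W_n\weakto2\gamma|U|^{p-2}U\qquad\text{weakly in }L^1_\loc.
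\end{equation}

\begin{proposition}\label{beamprop}
Let $q_n\ge0$ be continuous, with $q_n^{1/p}\le C\rho_n$ and $q_n(y,t)\to q(t)$ locally uniformly.
\begin{itemize}
\item[(i)] $\displaystyle\liminf_{n\to\infty}\sup_{\|v\|_{p'}=1}\la q_n^{1/p}v,\mR^{\lambda_n}(q_n^{1/p}v)\ra\ge\Lambda(q)$.
\item[(ii)] Let $w_n=\mR^{\lambda_n}g_n$, where $\|(g_n-q_n|w_n|^{p-2}w_n)/\rho_n\|_{p'}\to0$ and $\int_{K_1}|g_n|\ge c>0$. Suppose that $\int q_n|w_n|^p\to\beta<\infty$ and $\beta\Lambda(q)^\nu\le1$. Then $\beta\Lambda(q)^\nu=1$, and along a subsequence
$$q_n^{1/p}w_n-q^{1/p}\re(e^{i\lambda_nt}U)\to0\quad\text{in }L^p(\R^N)$$
for a beam ground state $U$ for $q$.
\end{itemize}
\end{proposition}
\begin{proof}
(i) Let $V=|Z|^{p-2}Z$ be bounded with compact support. Put $v_n=|W_n|^{p-2}W_n$ with $W_n=\re(e^{i\lambda_nt}Z)$. By \eqref{avg}, $\|v_n\|_{p'}^{p'}\to\gamma\|V\|_{p'}^{p'}$, and Lemma~\ref{parax} applies to $g_n=q_n^{1/p}v_n$ with $F=2\gamma q^{1/p}V$. Hence $\la g_n,\mR^{\lambda_n}g_n\ra\to\frac12\la F,\mG F\ra$. The quotient for $v_n$ thus tends to $2\gamma^{2/p}\la q^{1/p}V,\mG(q^{1/p}V)\ra/\|V\|_{p'}^2$. Such $V$ are dense, so (i) follows.

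(ii) The sequence $g_n/\rho_n$ is bounded in $L^{p'}$. Let $F$ be a weak limit of $2e^{-i\lambda_nt}g_n$, and put $U=\mG F$ and $W_n=\re(e^{i\lambda_nt}U)$. Then $q^{1/p}U\in L^p$, and $w_n-W_n\to0$ in $L^{p-1}_\loc$ by Lemma~\ref{parax}. Therefore $g_n-q|W_n|^{p-2}W_n\to0$ in $L^1_\loc$. This shows that $qU\ne0$ and, by \eqref{avg}, that $U$ solves \eqref{beam}.

Put $a_n=q_n^{1/p}w_n$ and $b_n=q^{1/p}W_n$. Along a subsequence $a_n-b_n\to0$ a.e., and $|b_n|\le q^{1/p}|U|\in L^p$. The Br\'ezis--Lieb lemma, in the version for such dominated sequences \cite[Lemma 3.1]{FLS}, gives $\|a_n\|_p^p=\|b_n\|_p^p+\|a_n-b_n\|_p^p+o(1)$. With \eqref{avg} and \eqref{beamlevel} we obtain
$$\Lambda(q)^{-\nu}\ge\beta=\gamma\int q|U|^p+\lim\|a_n-b_n\|_p^p\ge\Lambda(q)^{-\nu}+\lim\|a_n-b_n\|_p^p .$$
All assertions follow.
\end{proof}

\section{Existence and concentration of dual ground states}

\subsection{The range $2_*\le p\le2^*$}
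Let $N$ and $p$ be as in Theorem~\ref{thm1}. We first note that
\begin{equation}\label{strict}
S>S_*.
\end{equation}
For $p<2^*$ this holds because $\Psi>0$ near the origin. For $p=2^*$ and $N\ge4$ it is due to Ev\'equoz and Ye\c{s}il \cite{EY}, and we recall the reason. The difference $\Psi-\Gamma$ is bounded below and tends to $+\infty$ at the origin \cite[Lemma 2.1]{EY}. The functions $f_\eps=\eps^{-N}(1+|x/\eps|^2)^{-(N+2)/2}$ attain $S_*$ \cite{L}, and $\la f_\eps,(\Psi-\Gamma)*f_\eps\ra\to+\infty$ as $\eps\to0$ by Fatou's lemma.

For $p=2_*$, Proposition~\ref{beamprop}(i) with $q_n\equiv1$ also gives $S\ge\Lambda(1)$.

\begin{proposition}\label{maxseq}
Suppose that $\|f_n\|_{p'}^{p'}\to S^{-\nu}$ and $\la f_n,\mR f_n\ra\to S^{-\nu}$, and let $\tilde u_n=\mR f_n$. Then $f_n-|\tilde u_n|^{p-2}\tilde u_n\to0$ in $L^{p'}$, and along a subsequence one of the following holds.
\begin{itemize}
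\item[(a)] For some $z_n\in\R^N$, $\tilde u_n(\cdot+z_n)$ converges in $L^p$ to a dual ground state of $-\Delta u-u=|u|^{p-2}u$.
\item[(b)] $p=2_*$, $S=\Lambda(1)$, and there are frames $\Xi_n$ of length $\lambda_n\to\infty$ and a beam ground state $U$ for $q\equiv1$ with $\lambda_n^{1/(p-2)}\tilde u_n\circ\Xi_n-\re(e^{i\lambda_nt}U)\to0$ in $L^p$.
\end{itemize}
\end{proposition}
\begin{proof}
The first assertion is Lemma~\ref{EL}, and it implies $\|\tilde u_n\|_p^p\to S^{-\nu}$. By \eqref{strict}, Lemma~\ref{nonvan} provides tubes $\Xi_n(K_1)$ of length $\lambda_n$.

Suppose $(\lambda_n)$ is bounded. After translations, $\int_B|f_n|\ge c$ on a fixed ball $B$, and $f_n\weakto f$. By \eqref{loccomp}, $\tilde u_n\to u_0=\mR f$ in $L^{p-1}_\loc$. Hence $f_n\to f=|u_0|^{p-2}u_0$ in $L^1_\loc$, and $f\ne0$. Now
$$\|u_0\|_p^p=\la f,\mR f\ra\le S\|u_0\|_p^{2(p-1)},$$
so $\|u_0\|_p^p\ge S^{-\nu}$. As $\tilde u_n\weakto u_0$, equality holds and the convergence is strong. This is (a).

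If $\lambda_n\to\infty$, then $p=2_*$, and the scaling \eqref{scale} preserves $\|\tilde u_n\|_p$ and $\|f_n\|_{p'}$. Proposition~\ref{beamprop}(ii), with $q_n\equiv1$ and $\beta=S^{-\nu}$, gives (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Multiplying $u$ by a constant, we may assume $Q_0=1$. Then $S_k\le S$. Translating a fixed test function to $kx$, where $Q(x)=1$, shows that $S_k\to S$. If $\|v\|_{p'}=1$ and $\la v,\mK_kv\ra\ge0$, the inequality $\la v,\mK_kv\ra\le S\|Q_k^{1/p}v\|_{p'}^2$ gives
\begin{equation}\label{deficit}
\int(1-Q_k^{p'-1})|v|^{p'}\le1-\bigl(\la v,\mK_kv\ra/S\bigr)^{p'/2}.
\end{equation}
By \eqref{global} we can fix $\rho>0$ with $\sup_{|x|\ge\rho}Q<1$.

(i) Fix $k$, and let $v_j\weakto v$ be a maximizing sequence for $S_k$ with $\|v_j\|_{p'}=1$. By Lemma~\ref{EL} and \eqref{loccomp}, $v_j\to v$ in $L^1_\loc$ and $\mK_kv=S_k|v|^{p'-2}v$. If $v\ne0$, then $S_k\|v\|_{p'}^{p'}=\la v,\mK_kv\ra\le S_k\|v\|_{p'}^2$. Hence $\|v\|_{p'}=1$ and $v$ is a maximizer.

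Suppose $v=0$, and let $f_j=1_{B_{k\rho}}Q_k^{1/p}v_j$, so that $\|f_j\|_1\to0$. By \eqref{deficit}, $\limsup_j\|v_j\|_{L^{p'}(\R^N\setminus B_{k\rho})}\le\eps_k$, where $\eps_k\to0$ as $k\to\infty$. For large $k$, \eqref{strict} therefore gives
$$\liminf_j\la f_j,\mR f_j\ra\ge S_k-C\eps_k>S_*.$$
This contradicts Lemma~\ref{nonvan}, since the volume of tubes is bounded below.

(ii) Let $v_n$ and $\tilde u_n$ correspond to $u_n$ as in \eqref{gs}, and put $f_n=Q_{k_n}^{1/p}v_n$. By \eqref{deficit}, $\int(1-Q_{k_n}^{p'-1})|v_n|^{p'}\to0$. So $(f_n)$ satisfies the hypotheses of Proposition~\ref{maxseq}. Since $|f_n|\le|v_n|$, the first assertion of that proposition gives
\begin{equation}\label{loc}
\int(1-Q^{p'-1})|u_n|^p=o\Bigl(\int|u_n|^p\Bigr).
\end{equation}
In case (a) of the proposition put $x_n=z_n/k_n$. In case (b) write $\Xi_n(y,t)=k_nx_n+O_n(\sqrt{\lambda_n}y,\lambda_nt)$ and $\ell_n=\lambda_n/k_n$. Then $w_n=\lambda_n^{1/(p-2)}\tilde u_n\circ\Xi_n$ equals $u_n[x_n,O_n,\ell_n]$.

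We show that $\ell_n\to0$ in case (b). Otherwise $\ell_n\ge\ell>0$ along a subsequence. By \eqref{loc}, all but $o(1)$ of the integral of $|w_n|^p$ comes from a slab $|t-t_n|\le\rho/\ell$. Since $|w_n|^p\weakto\gamma|U|^p\ne0$ by \eqref{avg}, the $t_n$ are bounded, and $U$ vanishes for large $|t|$. But $p=2+\frac4d$. By the Strichartz estimates, $U\in C(\R,L^2(\R^d))\cap L^p(\R^N)$ solves the mass-critical Schr\"odinger equation, so $\|U(t)\|_2$ is constant \cite[Ch.~4]{C}. Thus $U=0$, a contradiction.

In both cases it follows that, for every $\eps>0$, all but a fraction $o(1)$ of $\int|u_n|^p$ comes from $x_n+B_\eps$. By \eqref{loc} and \eqref{global}, the distance from $x_n$ to the compact set $\{Q=1\}$ tends to zero. Along a subsequence, $x_n\to x_0$ with $Q(x_0)=1$, and $\mathfrak m(u_n)\weakto\delta_{x_0}$.
\end{proof}

\subsection{The range $2<p<2_*$}

\begin{proof}[Proof of Theorem~\ref{thm2}]
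(i) and (ii). Let $k\ge1$. By hypothesis $Q_k^{1/p}\le C\varrho_k$, and $Q_k^{1/p}\le\eps(A)\varrho_k$ outside $B_{Ak}$, where $\eps(A)\to0$ as $A\to\infty$. Lemma~\ref{est}(iv) gives
\begin{equation}\label{trunc}
\|\mK_k\|_{p'\to p}\le Ck^\sigma,\qquad\|\mK_k-1_{B_{Ak}}\mK_k1_{B_{Ak}}\|_{p'\to p}\le C\eps(A)k^\sigma.
\end{equation}
So $\mK_k$ is compact, and $S_k$ is attained whenever it is positive.

For now define $\Lambda_Q$ as a supremum. It is positive because $Q\not\equiv0$. If $k_n\to\infty$, $x_n\to x_0$ and $O_n\to O$, the functions
$$q_n(y,t)=Q\bigl(x_n+O_n(y/\sqrt{k_n},t)\bigr)$$
satisfy the hypotheses of Proposition~\ref{beamprop}, with $\lambda_n=k_n$ and $q(t)=Q(x_0+O(0,t))$. Part (i) of that proposition, applied to every line, gives
\begin{equation}\label{lower}
\liminf_{k\to\infty}k^{-\sigma}S_k\ge\Lambda_Q .
\end{equation}
Thus $\Lambda_Q<\infty$, and dual ground states exist for large $k$.

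Let $v_n$ correspond to $u_n$ as in \eqref{gs}. By \eqref{trunc} and \eqref{lower}, for a large fixed $A$, the functions $1_{B_{Ak_n}}Q_{k_n}^{1/p}v_n/\|v_n\|_{p'}$ satisfy, up to a constant factor, hypothesis (b) of Lemma~\ref{nonvan} with $R_n=Ak_n$. After a covering, the resulting tubes $\Xi_n(K_1)$ have length exactly $k_n$. They meet $B_{Ak_n}$, so $\Xi_n(y,t)=k_nx_n+O_n(\sqrt{k_n}y,k_nt)$ with $(x_n)$ bounded. We may assume that $x_n\to x_0$, $O_n\to O$, and that $k_n^{-\sigma}S_{k_n}$ converges.

By \eqref{scale}, $w_n=u_n[x_n,O_n,1]$ satisfies $w_n=\mR^{k_n}g_n$ with $g_n=q_n|w_n|^{p-2}w_n$, and
$$\int q_n|w_n|^p=(k_n^{-\sigma}S_{k_n})^{-\nu}\to\beta\in(0,\Lambda_Q^{-\nu}].$$
The ratio $|T|^{-1/p}\int_T|f|\,/\,\|v\|_{p'}$ is unchanged by an affine change of variables and by multiplying $f$ and $v$ by a common constant. Hence $\int_{K_1}|g_n|\ge c$. Since $\Lambda(q)\le\Lambda_Q$, Proposition~\ref{beamprop}(ii) applies. It gives the asserted convergence in $L^p$, together with
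$$\Lambda(q)=\Lambda_Q=\lim k_n^{-\sigma}S_{k_n}.$$
The sequence $(k_n)$ was arbitrary, so (i) follows. Finally, the measures $q_n|w_n|^p\,dy\,dt$ are tight and converge weakly to $\gamma q|U|^p\,dy\,dt$ by \eqref{avg}. Pushing them forward by $(y,t)\mapsto x_n+O_n(y/\sqrt{k_n},t)$ gives the limit of $\mathfrak m(u_n)$.

(iii) Let $0\le\zeta\le1$ be continuous, nonzero and supported in $B_2\setminus B_1$. By \eqref{lower} for the coefficient $\zeta$, there are for all large $\lambda$ functions $f_\lambda\ne0$ supported in $B_{2\lambda}\setminus B_\lambda$ with $\la f_\lambda,\mR f_\lambda\ra\ge c\lambda^\sigma\|f_\lambda\|_{p'}^2$. Testing $S_k$ with $Q_k^{-1/p}f_\lambda$ gives
$$S_k\ge c\Bigl(\lambda^\alpha\inf_{\lambda\le|x|\le2\lambda}Q_k\Bigr)^{2/p}\to\infty\quad\text{as }\lambda\to\infty.\qedhere$$
\end{proof}

\begin{remark}\label{ridge}
For $p<2_*$, \eqref{disp} and the inequalities of H\"older and Hardy--Littlewood--Sobolev give $\Lambda(q)\le C\|q\|_{L^{1/\alpha}(\R)}^{2/p}$. Let $Q$ consist of a ridge of height $1$ and width $\eps$ along a fixed segment, and a bump of height $2$ and radius $\eps$ at a fixed point off the line of that segment. Lines meeting the bump have $\Lambda=O(\eps^\sigma)$, whereas $\Lambda_Q\ge c>0$. For small $\eps$, the ground states therefore concentrate away from all maximum points of $Q$.
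\end{remark}

\section{Multi-peak dual bound states}

Here $2_*<p<2^*$, so $\sigma<0$. By Lemma~\ref{est}(i),
\begin{equation}\label{inter}
\|\mR-\mR_{\le r}\|_{p'\to p}\le Cr^\sigma\qquad(r\ge1).
\end{equation}
Thus sets at distance $r$ interact with strength $O(r^\sigma)$, as in \cite[Lemma 2.4]{E}. Moreover, $\mR$ is compact from $L^{p'}$ of a bounded set to $L^p(\R^N)$. We solve the equation outside the sets $k\Omega_i$ by contraction and treat the remaining problem variationally.

\begin{proof}[Proof of Theorem~\ref{thm3}]
Choose $\theta_i$ with $\max\{0,\max_{\partial\Omega_i}Q\}<\theta_i<Q_i$, and replace $\Omega_i$ by $\Omega_i\cap\{Q>\theta_i\}$. Then $Q>0$ on $\Omega_i$, and $D_i=\{x\in\Omega_i:2Q(x)\ge\theta_i+Q_i\}$ is compact. Let $\cO=\bigcup_ik\Omega_i$. All constants below are independent of $k$.

\emph{Step 1: the exterior problem.} The map $w\mapsto|w|^{p-2}w$ is $C^1$ from $L^p$ to $L^{p'}$, with derivative of norm $O(\|w\|_p^{p-2})$. For $h$ in a small fixed ball of $L^p(\cO^c)$, the equation
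$$w=h+1_{\cO^c}\mR g,\qquad g=Q_k|w|^{p-2}w,$$
therefore has a unique small solution $w\in L^p(\cO^c)$. It is $C^1$ in $h$, and $\|w\|_p\le2\|h\|_p$. The function $P(h)=\frac1p\int Q_k|w|^p-\frac12\la g,\mR g\ra$ has derivative $P'(h)=g$. Hence $P$ is $C^2$ and $\|P^{(j)}(h)\|\le C\|h\|_p^{p-j}$ for $j=0,1,2$.

For $v\in L^{p'}(\cO)$ put $f=Q_k^{1/p}v$. Whenever $h=1_{\cO^c}\mR f$ lies in the ball above, define
$$\cN(v)=\tfrac12\la f,\mR f\ra+P(h),\qquad\text{so that}\qquad\cN'(v)=Q_k^{1/p}\mR(f+g)|_\cO.$$
If $|v|^{p'-2}v=\cN'(v)$, then $\tilde u=\mR(f+g)$ solves $\tilde u=\mR(Q_k|\tilde u|^{p-2}\tilde u)$ on all of $\R^N$.

\emph{Step 2: a constrained problem.} For $e=(e_1,\dots,e_m)$ with $e_i\in L^{p'}(k\Omega_i)$ and $\|e_i\|_{p'}\le1$, let
$$b_i=\la Q_k^{1/p}e_i,\mR(Q_k^{1/p}e_i)\ra\le s_i:=Q_i^{2/p}S,\qquad\delta(e)=\sum_i(1-b_i/s_i).$$
For a small $\eta>0$, let $\cD$ be the set of such $e$ with $\delta(e)\le\eta$. It is weakly compact. Translating compactly supported test functions for $S$ shows that $\cD\ne\emptyset$ for large $k$, and that $\inf_\cD\delta\to0$ as $k\to\infty$.

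From $b_i\le S\|Q_k^{1/p}e_i\|_{p'}^2$ we get
\begin{equation}\label{collar}
\int(Q_i^{p'-1}-Q_k^{p'-1})|e_i|^{p'}\le C\delta(e),\qquad\text{hence}\qquad\int_{k(\Omega_i\setminus D_i)}|e_i|^{p'}\le C\delta(e).
\end{equation}
Since $kD_i$ has distance at least $ck$ from $\cO^c$, \eqref{inter} gives
$$\|1_{\cO^c}\mR(Q_k^{1/p}e_i)\|_p\le C(\delta(e)^{1/p'}+k^\sigma).$$

Let $\Pi$ be a small closed cube centered at $t^0=(s_i^{-1/(2-p')})_i$, on which the Hessian of $\sum_i(t_i^{p'}/p'-s_it_i^2/2)$ is negative definite. For $\eta$ small and $k$ large we can define on $\Pi\times\cD$
$$I(t,e)=\sum_i\frac{t_i^{p'}}{p'}-\cN\Bigl(\sum_it_ie_i\Bigr)=\sum_i\Bigl(\frac{t_i^{p'}}{p'}-\frac{b_it_i^2}2\Bigr)-\Theta(t,e).$$
The remainder $\Theta$ consists of $P$ and the interactions between different $k\Omega_i$. By Step 1 and \eqref{inter},
$$\|\Theta(\cdot,e)\|_{C^2(\Pi)}\le C(\delta(e)^{p-1}+k^\sigma).$$
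So $I(\cdot,e)$ is strictly concave and has an interior maximum point $t(e)$, which depends continuously on $e$. The maximum value is
$$\varphi(e)=\bigl(\tfrac12-\tfrac1p\bigr)\sum_ib_i^{-\nu}+O(\delta(e)^{p-1}+k^\sigma).$$
Let $c_*=(\frac12-\frac1p)\sum_is_i^{-\nu}$. Because $p-1>1$, we can fix $\eta$ so small that
$$c\,\delta(e)-Ck^\sigma\le\varphi(e)-c_*\le C(\delta(e)+k^\sigma)\qquad\text{on }\cD.$$
By compactness of $\mR$ on $L^{p'}(\cO)$, $\varphi$ is weakly continuous. It therefore has a minimizer $e$ on $\cD$, and the last display shows that $\delta(e)\to0$ as $k\to\infty$. In particular $\delta(e)<\eta$ for large $k$.

\emph{Step 3: the minimizer gives a solution.} Let $t=t(e)$ and $v=\sum_it_ie_i$. If $\|e_i'\|_{p'}\le1$ for all $i$, then $e^\eps=e+\eps(e'-e)\in\cD$ for small $\eps>0$, and
$$0\le\varphi(e^\eps)-\varphi(e)\le I(t(e^\eps),e^\eps)-I(t(e^\eps),e).$$
Dividing by $\eps$ and letting $\eps\to0$ yields $\sum_it_i\la\cN'(v),e_i'-e_i\ra\le0$. Thus $\la\cN'(v),e_i\ra=\|\cN'(v)\|_{L^p(k\Omega_i)}$. Since $\partial_{t_i}I(t,e)=0$, this number equals $t_i^{p'-1}>0$. By the equality case of H\"older's inequality, $\|e_i\|_{p'}=1$ and $\cN'(v)=|v|^{p'-2}v$. Step 1 now gives the dual bound state $u_k$.

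\emph{Step 4: concentration.} As $k\to\infty$ we have $\delta(e)\to0$, $t\to t^0$ and $\|g\|_{p'}\to0$. Let $f_i=t_iQ_k^{1/p}e_i$. Then $\tilde u-\sum_i\mR f_i\to0$ in $L^p$. Also $b_i\to s_i$ and $\|Q_k^{1/p}e_i\|_{p'}\to Q_i^{1/p}$, so $Q_i^{1/(p-2)}f_i$ satisfies the hypotheses of Proposition~\ref{maxseq}. Along a subsequence of any $k_n\to\infty$, $(\mR f_i)(\cdot+z_n^i)$ therefore converges in $L^p$ to a dual ground state $u^i$ for the coefficient $Q_i$, and $f_i(\cdot+z_n^i)$ converges in $L^{p'}$ to a nonzero limit. By the first inequality in \eqref{collar}, the points $x_n^i=z_n^i/k_n$ approach the compact set $\Omega_i\cap\{Q=Q_i\}$. This completes the proof.
\end{proof}

\end{document}
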